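\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\pa}{\partial}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\grad}{grad}

\title{Conformally flat metrics and geodesics\\ in boundaries of convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A subset of a Riemannian manifold is called {\it convex} if it contains every minimizing geodesic whose ends it contains. A closed convex set with interior points is a {\it convex body}. It is {\it strictly convex} if no geodesic runs in its boundary.

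In a space of constant curvature a small half-ball is a convex body which is not strictly convex. For a generic metric such bodies are much harder to find: Lytchak and Petrunin \cite{LP} showed that the boundary of a convex body then contains at most countably many maximal geodesics. They asked whether every Riemannian manifold has at least one geodesic running in the boundary of a convex set, and they expected an affirmative answer (\cite[Question B.1]{LP}). Here the convex set should of course not be a piece of the geodesic itself.

Recently Qiu \cite{Qiu} proved that every Riemannian manifold of dimension three or four contains a convex body with a geodesic in its boundary. He left the dimensions $n\geq 5$ as an open problem.

\medskip

In this paper we answer the question of Lytchak and Petrunin in the negative, in every dimension $n\geq 21$. We construct a family of conformally flat metrics $g_p$ near the origin of $\R^n$, indexed by the polynomials $p$ near $0$ in a finite dimensional space $\PP$. Our results are the following.

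\begin{Th}\label{main}{\rm (Strict convexity of all convex bodies)}
For every $n\geq 21$ there exists a real analytic, conformally flat Riemannian manifold $M$, diffeomorphic to $\R^n$, with the following properties. Any two points of $M$ are joined by a unique minimizing geodesic. If a convex set $K\subset M$ is not contained in a geodesic, then every geodesic $\gamma:(a,b)\to K$ runs in the interior of $K$. In particular, every convex body in $M$ is strictly convex.
\end{Th}

\begin{Th}\label{genericity}{\rm (Genericity)}
If $\PP_0\subset\PP$ and $\Omega\subset\R^n$ are sufficiently small neighborhoods of the origins, then for almost every $p\in\PP_0$ no geodesic of $(\Omega,g_p)$ is reducible.
\end{Th}

\begin{Th}\label{obstruction}{\rm (Obstruction)}
If $\PP_0$ and $\Omega$ are sufficiently small, then for every $p\in\PP_0$ no geodesic of $(\Omega,g_p)$ has an invariant proper cone.
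\end{Th}

Let us explain the terms. Along a geodesic $\gamma$ we identify the spaces $\dot\gamma(t)^\perp$ with one Euclidean space $V$ by parallel translation. The {\it Jacobi operators} $R(t)=R(\,\cdot\,,\dot\gamma(t))\dot\gamma(t)$ are then symmetric operators on $V$; our sign makes them positive on the round sphere. We call $\gamma$ {\it reducible} if the $R(t)$ have a common invariant subspace other than $0$ and $V$. A closed convex cone $C\subset V$ is {\it invariant} if $e^{\tau R(t)}C\subset C$ for all $t$ and all $\tau\geq0$. It is {\it proper} if it has interior points and contains no line.

\medskip

The method has parallels in the work of Ishikawa and Yamashita \cite{IY} on tangent surfaces for an arbitrary affine connection. They differentiate a frame of the tangent planes covariantly, and recognize the singularity from the part of the derivative which leaves the plane, their {\it characteristic function}. They then obtain generic statements from the triangular dependence of iterated covariant derivatives on jets. We take a similar derivative of the top eigenspace of the Jacobi operator along a geodesic. The resulting {\it characteristic map} restricts the invariant cones severely when it is nearly conformal, and this leads to Theorem \ref{obstruction}. A similar triangular dependence gives Theorem \ref{genericity}.

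The link between convex sets and invariant cones is the key lemma of \cite{LP}. That paper also proves, by transversality, that a generic metric has no reducible geodesic. We cannot quote this result, since our metrics are very special: the top eigenvalue of every Jacobi operator is multiple. Like \cite{LP}, we do not assume completeness, and our examples are not complete.

\medskip

In \S\ref{cone} we collect the facts on cones which we need. The characteristic map is introduced in \S\ref{char}. In \S\ref{clifford} we choose the algebraic data, and in \S\ref{envelope} we build the metrics from them. Theorem \ref{obstruction} is proved in \S\ref{proof-obstruction}, and Theorems \ref{genericity} and \ref{main} are proved in \S\ref{proof-genericity}. In \S\ref{hull} we describe convex hulls in our manifolds and state what remains open.

\medskip

Throughout, geodesics have unit speed and, apart from minimizing segments, are defined on non-empty open intervals. A star denotes the adjoint of a linear map.

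\section{Convex set and tangent cone}\label{cone}

Let $K$ be a closed convex set in a Riemannian manifold $M$. The {\it tangent cone} $K_x$ at $x\in K$ is the closure of the cone spanned by the initial velocities of the geodesic segments which start at $x$ and run in $K$. It is a convex cone, and it equals $T_xM$ if and only if $x$ is an interior point of $K$ (see \cite[\S2]{LP}).

\begin{Th}\label{key}{\rm (Key lemma of \cite[\S2]{LP})}
Let $\gamma:(a,b)\to K$ be a geodesic. Then the cones $K_{\gamma(t)}$ are parallel along $\gamma$. For each $w\in K_{\gamma(t)}$, the vector $R(w,\dot\gamma)\dot\gamma$ belongs to the tangent cone of $K_{\gamma(t)}$ at $w$.
\end{Th}

\begin{Lem}\label{invariant}
In Theorem \ref{key} we have $K_{\gamma(t)}=\R\dot\gamma(t)+C$ for an invariant cone $C\subset V$. If $\gamma$ is not reducible, then $C$ is $0$, or $V$, or a proper cone.
\end{Lem}

\begin{proof}
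The convex cone $K_{\gamma(t)}$ contains $\pm\dot\gamma(t)$. Hence it splits as stated, and $C$ does not depend on $t$. Fix $R=R(t)$ and $w\in C$. Let $q$ be the point of $C$ nearest to $x=e^{\tau R}w$. Since $Rq$ is tangent to $C$ at $q$, we have
$$
\frac12\frac{d}{d\tau}|x-q|^2=\langle x-q,Rx\rangle\leq\langle x-q,R(x-q)\rangle\leq\|R\|\,|x-q|^2 .
$$
So $x\in C$ for all $\tau\geq0$. Consequently the subspaces $C-C$ and $C\cap(-C)$ are invariant under every $R(t)$, which gives the last assertion.
\end{proof}

We call a linear operator {\it Perron} if its spectral radius is one of its eigenvalues. By continuity of the spectrum, a limit of Perron operators is Perron.

\begin{Th}\label{PF}{\rm (Perron--Frobenius theorem for cones, see \cite{Birkhoff})}
A linear operator on a finite dimensional real vector space which maps a proper cone into itself is Perron.
\end{Th}

For a closed convex cone $C$ we set
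$$
\W(C)=\{H\mid e^{\tau H}C\subset C\ \mbox{ for all }\tau\geq0\}.
$$
By the Lie--Trotter formula, $\W(C)$ is a convex cone. It contains all real multiples of the identity $I$.

\section{Characteristic map}\label{char}

Let $N(t)$, for $t$ near $0$, be a smooth family of positive semidefinite symmetric operators on a Euclidean space $V$. Suppose that $E(t)=\ker N(t)$ has constant positive dimension, and put $E=E(0)$. For a smooth section $w(t)\in E(t)$, the $E^\perp$-component of $\dot w(0)$ depends only on $w(0)$. We denote it by $Bw(0)$, and call $B:E\to E^\perp\subset V$ the {\it characteristic map}. For $s>0$ we set
$$
L_s(t)=N(t)(N(t)+s)^{-1},\qquad L_s=L_s(0).
$$

\begin{Lem}\label{twosigns}
Let $C\subset V$ be a proper cone with $-N(t)\in\W(C)$ for all $t$. Then $C\cap E$ is a proper cone in $E$, and
$$
\pm B^*L_sB-\omega B^*B\ \in\ \W(C\cap E)
$$
for both signs, all $s>0$ and all $\omega\geq4$.
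\end{Lem}

\begin{proof}
The cone $C$ is preserved by the orthogonal projection $P(t)=\lim_{\tau\to\infty}e^{-\tau N(t)}$ onto $E(t)$, and by
$$
I-L_s(t)=\int_0^\infty s\,e^{-s\tau}e^{-\tau N(t)}\,d\tau .
$$
In particular $C\cap E=P(0)C$ has interior points in $E$, so it is proper.

Let $F(t):E\to E(t)\subset V$ be the parallel translation of the connection induced on the bundle $E(t)$; this is Kato's adiabatic frame \cite{Kato}. Then $F^*F=I$, $F^*\dot F=0$, $FF^*=P$ and $\dot F(0)=B$. Hence $F^*\ddot F=-\dot F^*\dot F$. Moreover $L_s(t)F(t)=0$. For $a,b\in\{0,2t\}$, Taylor's formula therefore gives
\begin{align*}
F(a)^*F(b)&=I-\tfrac12(a-b)^2B^*B+O(t^3),\\
F(a)^*L_s(t)F(b)&=(a-t)(b-t)\,B^*L_sB+O(t^3).
\end{align*}
Thus, as operators on $E$,
\begin{align*}
P(0)(I-L_s(t))&=I-t^2B^*L_sB+O(t^3),\\
P(0)P(2t)(I-L_s(t))&=I+t^2(B^*L_sB-4B^*B)+O(t^3).
\end{align*}
Both preserve $C\cap E$. Put $t=\sqrt{\tau/m}$, take $m$-th powers and let $m\to\infty$. We find that $-B^*L_sB$ and $B^*L_sB-4B^*B$ belong to $\W(C\cap E)$. So does their sum $-4B^*B$, and the lemma follows.
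\end{proof}

Suppose for a moment that $B^*B$ is a scalar. Then the operators $B^*L_sB$ generate a {\it group} which preserves a proper cone, so all its elements are Perron. In the next section we find data for which this is impossible.

\section{Perron group and Clifford system}\label{clifford}

Let $\Q$ be the set of positive semidefinite $k\times k$ matrices of the following two kinds:
\begin{itemize}
\item diagonal matrices of rank at most $2$;
\item matrices of rank $2$ which vanish outside one principal $3\times3$ submatrix, this submatrix having the form
\begin{equation}\label{block}
\begin{pmatrix}\alpha+\beta&\delta&0\\ \delta&\alpha&\delta\\ 0&\delta&\alpha-\beta\end{pmatrix}.
\end{equation}
\end{itemize}
The determinant of (\ref{block}) is not identically zero, so $\dim\Q\leq2$. The elements of $\Q$ of rank at most $1$ form a set of dimension $1$.

\begin{Lem}\label{normalform}
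Let $Z$ be a Euclidean space of dimension $k$, and let $G\subset GL(Z)$ be a closed subgroup consisting of Perron operators. Let $Q_1,\dots,Q_l$ be positive semidefinite symmetric operators of rank at most $2$ in the Lie algebra of $G$. Then $Z$ has an orthonormal basis in which every $Q_i$ belongs to $\Q$.
\end{Lem}

\begin{proof}
The Lie algebra $\g$ generated by the $Q_i$ is stable under adjoints.

First we show that $J^2\neq0$ for every non-zero $J\in\g$. If $J^2=0$, the singular value decomposition reads $J=\sum\sigma_i a_ib_i^*$, where $\sigma_i>0$ and the vectors $a_i,b_i$ together are orthonormal. Consider $(I+J)(I-tJ^*)\in G$. On the plane spanned by $a_i,b_i$ it has determinant $1$ and trace $2-t\sigma_i^2$. On the orthogonal complement of these planes it is the identity. For large $t$ its spectral radius exceeds $1$, while all its eigenvalues other than $1$ are negative. So it is not Perron, a contradiction.

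Now let $Q=Q_i$ be non-central in $\g$. Decompose $\g$ into the eigenspaces $\g_c$ of $[Q,\,\cdot\,]$. Since $\g_c^*=\g_{-c}$, there is $c>0$ with $\g_c\neq0$. A non-zero element of $\g_c$ raises the eigenvalues of $Q$ by $c$ and has non-zero square. So $Q$ has three eigenvalues in arithmetic progression with difference $c$. Since $Q\geq0$ has rank at most $2$, they are $0,c,2c$, and the last two are simple. In particular $c$ is unique, and $\g=\g_{-c}\oplus\g_0\oplus\g_c$.

Let $a_1,a_2$ be unit eigenvectors of $Q$ for $2c,c$. An element of $\g_c$ has the form $\theta a_1a_2^*+a_2b^*$ with $b\in\ker Q$, and its square is $\theta a_1b^*$. Hence $\theta\neq0$ and $b\neq0$ unless the element vanishes. Therefore $\g_c$ is a line, spanned by
$$
J=a_1a_2^*+\sigma a_2a_3^*,\qquad \sigma>0,\quad a_3\in\ker Q,\quad |a_3|=1 .
$$
Any $A\in\g_0$ has $a_1$ as an eigenvector, and $[A,J^*]\in\R J^*$. Since $J^*a_1=a_2$ and $J^*a_2=\sigma a_3$, the vectors $a_1,a_2,a_3$ are eigenvectors of $A$, with eigenvalues in arithmetic progression. For $A=[J,J^*]$ these eigenvalues are $1,\sigma^2-1,-\sigma^2$, whence $\sigma=1$.

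Thus $Z_Q=\langle a_1,a_2,a_3\rangle_\R$ is an irreducible $\g$-invariant subspace. Every symmetric element of $\g$ has the form (\ref{block}) on it, and $Q$ vanishes on the invariant subspace $Z_Q^\perp$.

If $Q'=Q_j$ is also non-central, then its simple top eigenvector lies in $Z_Q$ or in $Z_Q^\perp$. So $Z_{Q'}$ is equal or orthogonal to $Z_Q$. A central $Q_j$ is a scalar on each $Z_Q$, and this scalar is zero because the rank of $Q_j$ is less than $3$. It remains to choose one basis $a_1,a_2,a_3$ in each of the distinct spaces $Z_Q$, and to diagonalize the central $Q_j$ simultaneously on the orthogonal complement of their sum.
\end{proof}

From now on we fix $n\geq21$, and write
$$
\R^n=\R^d\times\R^{16}\times\R^r,\qquad
(d,r)=\begin{cases}(5,0)&\mbox{if }n=21,\\ (6,n-22)&\mbox{if }n\geq22.\end{cases}
$$
The three factors are regarded as subspaces of $\R^n$. A prime denotes the $\R^{16}$-component of a vector. We put
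$$
\Lambda=\diag(1,2,\dots,16)\oplus17I\ \mbox{ on }\R^{16}\times\R^r,\qquad N^0=0\oplus\Lambda\ \mbox{ on }\R^n .
$$
For a symmetric operator $N$ and a unit vector $v$ we write $N_v=\Pi_vN\Pi_v$, where $\Pi_v$ is the orthogonal projection onto $v^\perp$.

A {\it Clifford system} (see \cite{FKM}) is a linear map $w\mapsto U_w$ from $\R^d$ to the symmetric operators on $\R^{16}$ such that $U_w^2=|w|^2I$. To obtain one, let $\ell_a$ be the left multiplication by an octonion $a\in\R^8$, and restrict
$$
\R\times\R^8\ni(t,a)\longmapsto\begin{pmatrix}tI&\ell_a\\ \ell_a^*&-tI\end{pmatrix}
$$
to a subspace of dimension $d$.

\begin{Prop}\label{choice}
There is a Clifford system $U$ with the following property. Let $v\in\R^n$ and $\eta\in\R^{16}$ be unit vectors, with $\eta=\Lambda v'/|\Lambda v'|$ in case $v'\neq0$. Let $Z\subset\R^d$ be a subspace of dimension $k\geq d-2$ such that the image of
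$$
X:Z\to\R^{16}\subset\R^n,\qquad Xw=U_w\eta,
$$
is orthogonal to $v$. Put $A_s=X^*N^0_v(N^0_v+s)^{-1}X$. Then the group generated by the operators $e^{tA_s}$ $(s>0,\ t\in\R)$ contains an element which is not Perron.
\end{Prop}

\begin{proof}
Fix a Clifford system $U^\circ$. We show that the matrices $T\in O(16)$ for which $U=TU^\circ T^{-1}$ fails to have the property lie in a set of positive codimension. All sets whose dimensions we count are semialgebraic.

Suppose that the property fails for $v,\eta,Z$. Put $\varepsilon=\min(r,1)$ and $h=16+\varepsilon$. The group $O(d)\times\{1\}\times O(r)$ commutes with $N^0$ and fixes $\R^{16}$. Moving $v$ by this group changes neither $A_s$ nor the hypotheses. So we may assume that $v$ lies in the coordinate subspace $V_0=\R\times\R^{16}\times\R^\varepsilon$. This subspace is invariant under $N^0_v$, and on it $N^0=\diag(0,1,\dots,h)$.

Let $P_\mu$ be the spectral projections of $N^0_v|_{V_0}$ for its positive eigenvalues $\mu$. Their ranks add up to at most $h$. An eigenvector $a$ for $\mu$ satisfies $a\perp v$ and $(N^0-\mu)a\in\R v$. Hence $P_\mu$ has rank at most $2$. Rank $2$ can occur only if $\mu\in\{1,\dots,h\}$ and the $\mu$-th coordinate of $v$ vanishes.

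The kernel $\R v+(\R^d\cap v^\perp)$ of $N^0_v$ is orthogonal to the image of $X$. Thus
$$
X=\sum_\mu P_\mu X,\qquad A_s=\sum_\mu\frac{\mu}{\mu+s}\,Q_\mu,\qquad Q_\mu=X^*P_\mu X .
$$
The functions $\mu/(\mu+s)$ of $s$ are linearly independent, so each $Q_\mu$ is a linear combination of the $A_s$. Apply Lemma \ref{normalform} to the closure in $GL(Z)$ of our group. We get an orthonormal basis $w_1,\dots,w_k$ of $Z$ such that the orthonormal vectors $X_a=U_{w_a}\eta$ satisfy:
\begin{equation}\label{gram}
\mbox{for each $\mu$, the Gram matrix of $P_\mu X_1,\dots,P_\mu X_k$ belongs to $\Q$.}
\end{equation}

A tuple of vectors is determined by its Gram matrix up to an orthogonal transformation. So under (\ref{gram}) the tuple $(P_\mu X_a)_a$ depends on at most $1$ parameter if $\mu$ is simple, and on at most $3$ parameters if $\mu$ is double. If there are $m$ double eigenvalues, then $v$ varies in a set of dimension at most $h-m$. Hence the possible tuples $(v,X_1,\dots,X_k)$ form a set of dimension at most
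$$
(h-m)+(h-2m)+3m=32+2\varepsilon .
$$
The frame $(w_a)$ depends on $dk-\frac12k(k+1)$ parameters. With $\xi=T^{-1}\eta$ we have
\begin{equation}\label{coset}
T\xi=\eta,\qquad TU^\circ_{w_a}\xi=X_a\quad(1\leq a\leq k).
\end{equation}

Suppose that $v'\neq0$. Then $\eta$ is determined by $v$. As $\langle\eta,v\rangle>0$ and $X_a\perp v$, the vectors $\eta,X_1,\dots,X_k$ are linearly independent. By (\ref{coset}) so are $\xi,U^\circ_{w_1}\xi,\dots,U^\circ_{w_k}\xi$. Therefore the $k+1$ equations
$$
|\xi|^2=1,\qquad\langle U^\circ_{w_a}\xi,\xi\rangle=\langle X_a,\eta\rangle
$$
have independent gradients at $\xi$, and leave $15-k$ parameters for it. Once all these data are fixed, (\ref{coset}) confines $T$ to a coset of $O(15-k)$. Its codimension in $O(16)$ is $16(k+1)-\frac12(k+1)(k+2)$. Subtracting the numbers of parameters, we see that these $T$ lie in a set of codimension at least
$$
(16-d)k-32-2\varepsilon .
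$$
This is at least $1$ if $d=5$, $\varepsilon=0$, $k\geq3$, and at least $6$ if $d=6$, $k\geq4$.

Suppose that $v'=0$. Then $N^0_v=\Lambda$ on $\R^{16}$, so the non-zero restrictions of the $P_\mu$ to $\R^{16}$ are the coordinate projections. By (\ref{gram}) the tuple $(X_a)$ lies in a set of dimension at most $16$, independent of $v$. The unit vector $\xi$ has $15$ parameters. The last $k$ equations of (\ref{coset}) confine $T$ to a coset of $O(16-k)$, of codimension $16k-\frac12k(k+1)$. So these $T$ lie in a set of codimension at least $(16-d)k-31\geq2$.
\end{proof}

We fix $U$ as in Proposition \ref{choice} for the rest of the paper.

\section{Envelope and conformally flat metric}\label{envelope}

In this section a dot denotes the Euclidean scalar product, and $\grad$ the Euclidean gradient. If $\rho=\alpha\,x\cdot x+\beta\cdot x+\delta$, then $\rho^{-2}dx\cdot dx$ has constant curvature. We take for $\rho$ an envelope of such functions. This is an intrinsic form of the classical construction of canal hypersurfaces as envelopes of spheres.

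Write $x=(z,u)$ with $z\in\R^d$ and $u\in\R^{16}\times\R^r$. Let $y\in\R^{16}\times\R^r$ be an auxiliary variable with first coordinate $y_1$, and let $e_1$ be the corresponding basis vector. Let $\PP$ be the space of polynomials in $y$ of degree at most $4n+2$. For $p\in\PP$ put
$$
\Phi(x,y)=1+\tfrac12y_1\,x\cdot x-u\cdot y+\tfrac12\Lambda^{-1}y\cdot y+\tfrac12U_zy'\cdot y'+p(y).
$$
For $(p,x)$ near $(0,0)$, the equation $\Phi_y=0$ has a unique solution $y=y(x)$ near $0$, which is analytic in $(p,x)$. There the matrix $\Phi_{yy}$ is positive definite, and $dy=-\Phi_{yy}^{-1}\Phi_{yx}$ is surjective. We define
$$
\rho(x)=\Phi(x,y(x)),\qquad g_p=\rho^{-2}\,dx\cdot dx,\qquad D=\ker dy .
$$
The distribution $D$ has rank $d$. For $p=0$ we have
\begin{equation}\label{expansion}
\begin{gathered}
y=\Lambda u+O(|x|^2),\qquad\rho=1+O(|x|^2),\\
y'=\Lambda u'-\Lambda U_z\Lambda u'-\tfrac12(x\cdot x)e_1+O(|x|^3).
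\end{gathered}
\end{equation}

The Levi-Civita connection and the Schouten tensor of $g_p=\langle\ ,\ \rangle$ are given by the standard formulas
\begin{align}
\nabla_ab&=\pa_ab-\rho^{-1}\bigl(d\rho(a)b+d\rho(b)a-(a\cdot b)\grad\rho\bigr),\label{connection}\\
S(a,b)&=\rho^{-1}\pa^2\rho(a,b)-\tfrac12(\grad\rho\cdot\grad\rho)\langle a,b\rangle.\label{schouten}
\end{align}
The Weyl tensor vanishes. So for a unit vector $v$ and $a,b\perp v$ we have
\begin{equation}\label{curvature}
\langle R(a,v)v,b\rangle=S(v,v)\langle a,b\rangle+S(a,b).
\end{equation}

\begin{Lem}\label{jacobi}
Define the operator $N$ by $\langle Na,b\rangle=\rho^{-1}\,\Phi_{yy}\,dy(a)\cdot dy(b)$. Then $N$ is positive semidefinite with kernel $D$, and $N=N^0$ at $(p,x)=(0,0)$. On $v^\perp$ the Jacobi operator is a scalar minus $N_v$, and the kernel of $N_v$ there is $D\cap v^\perp$.
\end{Lem}

\begin{proof}
Differentiating $d\rho=\Phi_x$ gives $\pa^2\rho(a,b)=y_1\,a\cdot b-\Phi_{yy}\,dy(a)\cdot dy(b)$. Now use (\ref{expansion}), (\ref{schouten}) and (\ref{curvature}).
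\end{proof}

Next we compute the characteristic map. For $\eta\in\R^{16}$ and $w\in D$, define $\Theta(\eta,w)\in D^\perp$ by
$$
dy(\Theta(\eta,w))=\Phi_{yy}^{-1}\,U_{dz(w)}\eta .
$$
The bilinear map $\Theta$ depends continuously on $(p,x)$. At $(0,0)$ we have $D=\R^d$ and $\Theta(\eta,w)=U_w\eta$.

\begin{Lem}\label{derivative}
Let $w$ be a vector field along a geodesic $\gamma$, with values in $D\cap v^\perp$, where $v=\dot\gamma$. Then
$$
\nabla_vw\equiv\Theta(dy'(v),w)-\rho^{-1}d\rho(w)\,v\pmod D .
$$
\end{Lem}

\begin{proof}
Differentiate $\Phi_{yx}w=0$ along $\gamma$. We obtain
$$
\Phi_{yx}\pa_vw+(v\cdot w)e_1+U_{dz(w)}dy'(v)=0 .
$$
Since $v\cdot w=0$ and $\Phi_{yx}=-\Phi_{yy}dy$, this says that $\pa_vw\equiv\Theta(dy'(v),w)$ modulo $D$. Then apply (\ref{connection}).
\end{proof}

\begin{Lem}\label{open}
If $\PP_0$ and $\Omega$ are sufficiently small, then the following hold for every $p\in\PP_0$ and every geodesic $\gamma$ of $(\Omega,g_p)$.

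{\rm (1)} The function $dy'(\dot\gamma)$ does not vanish identically.

{\rm (2)} No non-zero parallel field along $\gamma$ takes all its values in $D\cap\dot\gamma^\perp$.
\end{Lem}

\begin{proof}
(1) Otherwise $v=\dot\gamma$ satisfies $dy'(v)=0$ and $(\nabla dy')(v,v)=0$. By (\ref{expansion}), at $(p,x)=(0,0)$ we have $(\nabla dy')(v,v)=-e_1$ for every unit vector $v\in\ker dy'$. By compactness this expression stays non-zero for nearby $(p,x)$.

(2) Let $w$ be such a field, and take a point where $\eta=dy'(\dot\gamma)\neq0$. Lemma \ref{derivative} gives
$$
dy'(\Theta(\eta,w))-\rho^{-1}d\rho(w)\,\eta=0 .
$$
The left hand side is bilinear in $(\eta,w)\in\R^{16}\times D$. At $(p,x)=(0,0)$ it equals $\Lambda U_w\eta$, which is non-zero for all unit vectors $\eta,w$. Again this persists nearby.
\end{proof}

\section{Proof of the obstruction theorem}\label{proof-obstruction}

\begin{proof}[Proof of Theorem \ref{obstruction}]
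Suppose that the theorem is false. Then there are $p_j\to0$ and geodesics $\gamma_j$ of $g_{p_j}$ which shrink to the origin and have invariant proper cones. We pass to subsequences freely.

By Lemma \ref{open} (1) we may shorten $\gamma_j$ so that $dy'(\dot\gamma_j)$ has no zero and $D\cap\dot\gamma_j^\perp$ has constant dimension. Choose a point of $\gamma_j$, with velocity $v_j$, and put
$$
E_j=D\cap v_j^\perp,\qquad\sigma_j=|dy'(v_j)|>0,\qquad\eta_j=dy'(v_j)/\sigma_j .
$$
We may assume that $v_j\to v$, $\eta_j\to\eta$ and $E_j\to E\subset\R^d$, where $\dim E\geq d-1$. If $v'\neq0$, then $\eta=\Lambda v'/|\Lambda v'|$. We identify $E_j$ with $E$ by isometries which tend to the identity.

By Lemma \ref{jacobi}, we can apply Lemma \ref{twosigns} to the family $N_{\dot\gamma_j(t)}$. Let $B_j$ be its characteristic map divided by $\sigma_j$, and put $L_{s,j}=N_{v_j}(N_{v_j}+s)^{-1}$. We obtain proper cones $C_j\subset E$ such that
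\begin{equation}\label{H}
H^\pm_{s,j}=\pm B_j^*L_{s,j}B_j-\omega_j(B_j^*B_j-I)\ \in\ \W(C_j)
\end{equation}
for any choice of numbers $\omega_j\geq4$. Note that $0\leq L_{s,j}\leq I$ and $L_{s,j}\to N_v^0(N_v^0+s)^{-1}$.

\medskip

{\it Step 1. We can write $B_j=X_j+Y_j$, where $X_j$ and $Y_j$ have orthogonal images, $Y_j$ has rank at most $1$, and $X_j$ tends to the isometric embedding $X:w\mapsto U_w\eta$.}

Write $v_j=a_j+b_j$ with $a_j\in D$ and $0\neq b_j\in D^\perp$. The image of $B_j$ is orthogonal to $E_j$ and to $v_j$. So Lemma \ref{derivative} gives
\begin{equation}\label{Bj}
B_jw\in\Theta(\eta_j,w)-\frac{d\rho(w)}{\rho\,\sigma_j}\,b_j+\R a_j .
\end{equation}
Here $\Theta(\eta_j,\,\cdot\,)\to X$ and $d\rho\to0$.

If $|b_j|/\sigma_j$ is bounded, we take for $X_j$ and $Y_j$ the components of $B_j$ in $D^\perp$ and in $D$. They have the required properties by (\ref{Bj}).

Suppose that $|b_j|/\sigma_j\to\infty$. Since $|dy'(b_j)|=\sigma_j$, the unit vectors $b_j/|b_j|$ approach the factor $\R^r$, which is orthogonal to the image of $X$. Let $Y_j$ be the component of $B_j$ in $\langle a_j,b_j\rangle_\R$, and put $X_j=B_j-Y_j$. By (\ref{Bj}), $X_jw$ is the component of $\Theta(\eta_j,w)$ orthogonal to $b_j$. Hence $X_j\to X$. The image of $Y_j$ lies in $\langle a_j,b_j\rangle_\R\cap v_j^\perp$, which has dimension at most $1$.

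\medskip

{\it Step 2. Passage to the limit.}

If $Y_j\to0$, put $Z=E$. Otherwise we may assume that $\beta_j=\|Y_j\|$ is bounded below by a positive constant, and that $\ker Y_j$ tends to a hyperplane $Z\subset E$. In this case we adjust the identifications so that $\ker Y_j=Z$.

In both cases $\dim Z\geq d-2$ and $B_j|_Z\to X|_Z$. In particular $X(Z)\perp v$. So $v,\eta,Z$ satisfy the hypotheses of Proposition \ref{choice}. Let $A_s$ be the operators on $Z$ defined there; they satisfy $0\leq A_s\leq I$. We claim that, for suitable $\omega_j$,
\begin{equation}\label{limit}
e^{\tau H^\pm_{s,j}}\longrightarrow e^{\pm\tau A_s}\oplus0\quad\mbox{on }E=Z\oplus Z^\perp\qquad(s,\tau>0).
\end{equation}

If $Y_j\to0$, take $\omega_j=4$. Then $H^\pm_{s,j}\to\pm A_s$, and (\ref{limit}) is clear.

In the other case choose $\omega_j\to\infty$ so slowly that $\omega_j\|X_j^*X_j-I\|\to0$. Since $B_j^*B_j=X_j^*X_j+Y_j^*Y_j$, we have on $Z\oplus Z^\perp$
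$$
H^\pm_{s,j}=\begin{pmatrix}\pm A_s+o(1)&O(\beta_j)\\ O(\beta_j)&-\omega_j\beta_j^2(1+o(1))\end{pmatrix}.
$$
The Schur complement of the lower right entry in $2-H^\pm_{s,j}$ is $2\mp A_s+o(1)+O(\omega_j^{-1})$. Hence $2-H^\pm_{s,j}$ is positive definite for large $j$, and its inverse tends to $(2\mp A_s)^{-1}\oplus0$. Apply to this inverse the continuous function on $[0,\infty)$ which equals $e^{\tau(2-1/\lambda)}$ at $\lambda>0$ and vanishes at $0$. This gives (\ref{limit}).

\medskip

{\it Step 3. The contradiction.}

By (\ref{H}) and Theorem \ref{PF}, every finite product of operators $e^{\tau H^\pm_{s,j}}$ with the same $j$ is Perron. By (\ref{limit}), so is every finite product of operators $e^{\pm\tau A_s}$. This contradicts Proposition \ref{choice}.
\end{proof}

\section{Proof of the genericity theorem}\label{proof-genericity}

\begin{Prop}\label{jets}
For almost every $p\in\PP_0$, there are no $x\in\Omega$ and $v,a,b\in\R^n\setminus D_x$ such that
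$$
\Psi_i:=(\nabla^iS)(v,\dots,v;a,b)=0\qquad\mbox{for all }i=0,1,\dots,4n .
$$
\end{Prop}

\begin{proof}
The tuples $(p,x,v,a,b)$ with $v,a,b\notin D_x$ form an open subset of $\PP\times\R^{4n}$. We show that $\Psi=(\Psi_0,\dots,\Psi_{4n})$ is a submersion on it.

By (\ref{connection}) and (\ref{schouten}), $\nabla^iS$ is the sum of $\rho^{-1}\pa^{i+2}\rho$ and a function of the $(i+1)$-jet of $\rho$. Fix a tuple and put $y^0=y(x)$. Choose a linear form $l$ which vanishes on none of $dy(v),dy(a),dy(b)$, and vary $p$ in the direction $l(y-y^0)^{i+2}\in\PP$. Since $\Phi_y=0$, the first variation of $\rho$ is the function $l(y(\,\cdot\,)-y^0)^{i+2}$, whose $(i+1)$-jet at $x$ is zero. Hence the variations of $\Psi_0,\dots,\Psi_{i-1}$ vanish, and that of $\Psi_i$ is
$$
(i+2)!\,\rho^{-1}\,l(dy(v))^i\,l(dy(a))\,l(dy(b))\neq0 .
$$
These $4n+1$ variations give a triangular matrix with non-zero diagonal.

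Therefore $\Psi^{-1}(0)$ is empty or a manifold of dimension $\dim\PP-1$. Its projection to $\PP$ has measure zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{genericity}]
Take $p$ as in Proposition \ref{jets}. Suppose that the Jacobi operators of a geodesic $\gamma$ have a common invariant subspace $0\neq W\neq V$. By Lemma \ref{open} (1) we may shorten $\gamma$ so that $\dot\gamma\notin D$ everywhere.

For parallel fields $a\in W$ and $b\in W^\perp\subset V$, formula (\ref{curvature}) gives $S(a,b)=0$ along $\gamma$. Differentiating, we see that all $\Psi_i$ vanish for $v=\dot\gamma$. So at each point of $\gamma$ we have $W\subset D$ or $W^\perp\subset D$. Both conditions are closed, hence one of them holds on an interval. This contradicts Lemma \ref{open} (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\Omega$ and $p$ for which the conclusions of Theorems \ref{genericity} and \ref{obstruction} both hold. Let $M$ be a small open geodesic ball in $(\Omega,g_p)$. By Whitehead's theorem on convex neighborhoods, any two points of $M$ are joined by a unique minimizing geodesic, which lies in $M$ and depends continuously on its ends.

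Let $K\subset M$ be convex and not contained in a geodesic, and let $\gamma:(a,b)\to K$ be a geodesic. Suppose first that $K$ is closed in $M$, and let $C$ be the invariant cone of Lemma \ref{invariant}. By Theorem \ref{genericity}, $C$ is $0$, or $V$, or proper. By Theorem \ref{obstruction} it is not proper. It is not $0$ either, since $K$ contains the segment from $\gamma(t)$ to a point off the maximal extension of $\gamma$. Hence $K_{\gamma(t)}=T_{\gamma(t)}M$, and $\gamma(t)$ is an interior point of $K$.

In general, we apply this to the closure of $K$, which is convex. The interior of the closure of a convex set is contained in the set itself (\cite[Lemma 1.5]{CG}, see also \cite[\S3]{LP}). This completes the proof.
\end{proof}

\section{Convex hulls and remaining cases}\label{hull}

The {\it convex hull} of a set is the smallest convex set containing it. In a generic manifold of dimension at least three, a point in the boundary of a convex body is extreme unless it lies on one of countably many geodesics \cite{LP}. In our manifolds there are no exceptions at all, and this has the following consequence.

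\begin{Cor}
Let $M$ be as in Theorem \ref{main}. Let $A\subset M$ be a closed set not contained in a geodesic, and let $K$ be its convex hull. Then $K\setminus A$ is open in $M$. In particular, the sides of a non-degenerate geodesic triangle lie, apart from the vertices, in the interior of its convex hull.
\end{Cor}

\begin{proof}
A point $x\in K\setminus A$ is an inner point of a geodesic in $K$, because otherwise $K\setminus\{x\}$ would be a smaller convex set containing $A$. By Theorem \ref{main}, $x$ is an interior point of $K$.
\end{proof}

The property in Theorem \ref{main} fails for every manifold of dimension $3$ or $4$ by \cite{Qiu}, and holds for some manifold of each dimension $n\geq21$. The number $21$ comes from the count in Proposition \ref{choice}, and we do not claim that it is optimal. We end with two problems which our construction does not decide: what happens in the dimensions $5\leq n\leq20$, and can such a manifold be complete?

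\end{document}
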